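\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dbar}{\ensuremath{\overline\partial}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\Ex}{\mathcal E}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Isospectral pseudoconvex domains]
{One cannot hear the shape of a smooth domain in $\C^3$
with the $\dbar$-Neumann Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
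\maketitle
\tableofcontents

\section{Introduction}

Kac \cite{Kac66} asked whether a domain is determined by its
eigenvalues. In several complex variables the natural operator for
this question is the $\dbar$-Neumann Laplacian, whose spectrum
responds strongly to the geometry of the boundary. It detects
pseudoconvexity (see \cite{Fu10}), complex varieties in the boundary
of a convex domain \cite{FS98}, and property $(P)$ for smooth complete
Hartogs domains in $\C^2$ \cite{CF05}. Fu \cite{Fu08} proved that in
$\C^2$ it also detects finite type. These results suggest that more
can be heard with this operator than with the Dirichlet Laplacian.

Here we consider Kac's question itself and answer it in the negative,
within the class of smooth pseudoconvex domains with discrete
spectrum. Throughout, smooth means $C^\infty$, and $\square$ is the
$\dbar$-Neumann Laplacian on $(0,1)$-forms for the Euclidean metric.

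\begin{theorem}\label{main}
For every $N\ge2$ there are $N$ smooth bounded pseudoconvex domains in
$\C^3$, no two of them homeomorphic, on which $\square$ has compact
resolvent and the same eigenvalues, counted with multiplicity.
\end{theorem}

In particular these domains are neither congruent nor biholomorphic.
The construction leaves considerable freedom, and we prove the
following stronger statement.

\begin{theorem}\label{main2}
Let $\Pi_1,\dots,\Pi_N$, $N\ge2$, be smooth bounded planar domains,
let $C>0$, and let a sequence of positive numbers tending to infinity
be given. There are smooth bounded pseudoconvex domains
$\Omega^1,\dots,\Omega^N\subset\C^3$ such that
\begin{enumerate}
\item $\square$ has compact resolvent and the same eigenvalues, with
multiplicity, on all of them;
\item $\Omega^\alpha$ is homotopy equivalent to $\Pi_\alpha$, and
$\vol\Omega^\alpha>C\vol\Omega^{\alpha+1}$ for $\alpha<N$;
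\item each number is an eigenvalue at least as many times as it occurs
in the given sequence.
\end{enumerate}
\end{theorem}

Thus neither the volume nor the number of holes is audible, although
both can be heard with the Dirichlet Laplacian on a smooth plane
domain.

The isospectral drums of Gordon, Webb, and Wolpert \cite{GWW92} have
corners. Taking products with a disc gives isospectral domains for
$\square$, but these are not smooth and their spectrum is not
discrete. Smooth examples have recently been found for the Steklov and
Neumann--Poincar\'e operators \cite{HST26,AC26}. We know of no earlier
smooth examples for $\square$. Our domains are of infinite type, and
the question remains open for domains of finite type and for domains
in $\C^2$. We make no claim about forms of top degree, where the
problem is the classical one for the Dirichlet Laplacian.

The proof does not use transplantation. We match the eigenvalues one
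at a time: when one domain has an eigenvalue that another lacks, we
create it in the other. What makes this possible is the following
instability, a special case of Proposition~\ref{create}.

\begin{theorem}\label{main3}
There are constants $\lambda_*,\gamma>0$ with the following property.
For every $\lambda\ge\lambda_*$ and every $\Lambda>\lambda+3\gamma$
there are smooth bounded pseudoconvex domains $\Omega_\nu\to\Omega$ in
$\C^3$, converging in the $C^\infty$ topology and all having discrete
spectrum, such that
\[
\lambda_1(\Omega)>\Lambda,\qquad
|\lambda_1(\Omega_\nu)-\lambda|\le\gamma/2,\qquad
\lambda_2(\Omega_\nu)\ge\lambda+3\gamma .
\]
\end{theorem}

This should be compared with the work of Fu and Zhu \cite{FZ19}, who
proved that the eigenvalues are upper semicontinuous in general, and
lower semicontinuous under conditions of Catlin's type. The gap above
$\lambda$ is the main difficulty. Flattening a piece of the boundary
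normally produces a great many nearly equal eigenvalues, and each of
these would have to be matched in turn. With a fixed gap, the matching
passes any given energy after finitely many steps.

Several ingredients come from earlier work. Our initial domains
(Section~\ref{adm}) are built from the layered potentials with which
Wang, Yuan, and Zhang \cite{WYZ26} showed that an analytic disc in the
boundary is compatible with discrete spectrum. Condition (A2) below
and its use through a radial inequality are adapted from their paper.
The link between Hartogs domains, magnetic Schr\"odinger operators,
and the Aharonov--Bohm effect is due to Fu and Straube \cite{FS02} and
Christ and Fu \cite{CF05}. We use that effect to design a system of
fluxes that singles out one frequency (Section~\ref{aux}). The small
discs carrying the fluxes contribute a constant potential, as in
\cite{RT75,CM82}, and this constant is our tuning parameter.
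Sections~\ref{rescale} and \ref{new} reduce $\square$ to a model
operator on the Heisenberg group. In Section~\ref{match} we match the
spectra by a topological argument, in the tradition of
\cite{CdV87,HSS91}.

\section{Preliminaries}\label{prelim}

Coordinates in $\C^3$ are $(z,u,w)$, with $u=x+it$. We identify a form
$f=f_1d\bar z+f_2d\bar u+f_3d\bar w$ with the vector $(f_1,f_2,f_3)$,
and write $\Lev\varphi(X)=\sum\varphi_{j\bar l}X_j\ov{X_l}$ for the
complex Hessian. Let $\Omega=\{r<0\}$ be smooth, bounded, and
pseudoconvex, and let $Q(f)=\|\dbar f\|^2+\|\dbar^*f\|^2$. We use three
standard facts \cite[Chapter~2]{St10}. Forms in $\dom Q$ that are
smooth on $\ov\Omega$ are a core for $Q$. For such forms the
Morrey--Kohn formula holds:
\begin{equation}\label{MK}
Q(f)=\sum_j\|\dbar f_j\|^2+\int_{b\Omega}\Lev r(f)\,\frac{dS}{|\nabla r|}.
\end{equation}
Finally, for plurisubharmonic $\varphi\in C^2(\ov\Omega)$ we have
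Catlin's inequality
\begin{equation}\label{catlin}
\int_\Omega\Lev\varphi(f)\le e\,(\sup\varphi-\inf\varphi)\,Q(f).
\end{equation}

All our defining functions depend on $w$ only through $|w|$. Hence
$\square$ is the direct sum of its restrictions to the \emph{sectors}
$k\in\Z$, where sector $k$ consists of the forms for which $f_1,f_2$
have angular frequency $k-1$ in $w$ and $f_3$ has frequency $k$. The
min-max values of $Q$ in sector $k$ are denoted by
$\lambda_{k,1}(\Omega)\le\lambda_{k,2}(\Omega)\le\cdots$.

\begin{lemma}\label{usc}
If $r_\nu\to r$ in $C^2$, then
$\limsup\lambda_{k,i}(\Omega_\nu)\le\lambda_{k,i}(\Omega)$.
\end{lemma}

\begin{proof} (Compare \cite{FZ19}.) Let $f\in\dom Q$ be smooth and in
sector $k$, and extend it smoothly within that sector. Near $b\Omega$
we have $\partial r(f)=r\phi$ with $\phi$ smooth. Let $\chi$ be an
invariant cut-off equal to $1$ near $b\Omega$. The forms
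$f-\chi(\partial r_\nu(f)-r_\nu\phi)|\partial r_\nu|^{-2}\dbar r_\nu$
lie in sector $k$, satisfy the boundary condition on $b\Omega_\nu$,
and tend to $f$ in $C^1$. Now apply the min-max principle.
\end{proof}

Suppose also that $wr_w>0$ for $w\ne0$. Then
$\Omega=\{|w|<R(z,u)\}$ over a base in $\C^2$. Put $\psi=-\log R^2$.
For a complex tangent vector $X$ at a boundary point with $w\neq0$,
\begin{equation}\label{ratio}
\Lev r(X)=wr_w\,\Lev\psi(X_1,X_2).
\end{equation}
For $f$ in a sector, the boundary term in \eqref{MK} is therefore the
integral over the base of $\pi R^2\Lev\psi(f_1^b,f_2^b)$, where the
superscript denotes the value at $w=R$. If $E$ is a subset of the
base, $\|\cdot\|_E$ is the $L^2$ norm on the part of $\Omega$ over $E$.

\begin{lemma}\label{disc}
Let $F$ be smooth on $\{|w|\le R\}$, with angular frequency $k-1$. If
$k\le0$, then $\|F\|\le R\|F_{\bar w}\|$. If $k\ge1$, then $F$ is
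within $R\|F_{\bar w}\|$ in norm of $F^b(w/R)^{k-1}$, a function whose
squared norm is $\pi R^2|F^b|^2/k$. Consequently, if
$\Lev\psi\ge A|dz|^2$ and $R\le\eta$ on $E$, then for $f$ in sector $k$,
\begin{equation}\label{H}
\|f_1\|_E^2\le2\Big(\frac1{Ak}+\eta^2\Big)Q(f)\quad(k\ge1),\qquad
\|f_1\|_E^2\le\eta^2Q(f)\quad(k\le0).
\end{equation}
\end{lemma}

\begin{proof} The first Dirichlet eigenvalue of the disc exceeds
$4/R^2$, so $\|F'\|\le R\|F'_{\bar w}\|=R\|F'_w\|$ for $F'\in H^1_0$.
If $k\ge1$, apply this to $F-F^b(w/R)^{k-1}$. If $k\le0$, then $F$ is
orthogonal to the holomorphic functions. Thus $F=F'_w$ with
$F'\in H^1_0$, and $\|F\|^2\le\|F_{\bar w}\|\,\|F'\|$. Integration
over $E$ and \eqref{MK} give \eqref{H}.
\end{proof}

\section{Admissible domains}\label{adm}

Let $\Pi$ be a smooth bounded planar domain whose boundary contains a
segment of the imaginary axis, with $\Pi$ on its left. On a compact
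neighborhood $\Pi'$ of $\ov\Pi$, choose a strictly subharmonic
defining function $r_\Pi>-1$ equal to $e^{\kappa x}-1$ near the
segment. (Exponentiate the signed distance, and take a regularized
maximum with a strictly subharmonic function that is negative and
small.) Our defining functions are smooth on
$\mathcal X=\{|z|\le4\}\times\Pi'\times\{|w|\le1\}$ and positive on
$b\mathcal X$. We call $r$ and $\Omega$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\Lev r\ge c|du|^2$ for some $c>0$, and $r$ is strictly
plurisubharmonic where $w\ne0$;
\item[(A2)] for each $A$ there is $\eta>0$ such that
$\Lev r\ge A\,wr_w|dz|^2$ for $|w|<\eta$.
\end{enumerate}
Note that (A1) implies $wr_w>0$ for $w\ne0$. An \emph{admissible
family} depends continuously, in $C^\infty(\mathcal X)$, on a
parameter in a compact cube, with $c$ and $\eta$ independent of the
parameter.

Fix a smooth convex function $\theta$ with $\theta=0$ on
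$(-\infty,1]$, $\theta'>0$ on $(1,\infty)$, and $\theta'=1$ on
$[2,\infty)$. If $y=|\phi|^2e^\varphi$ with $\phi$ holomorphic and
$\varphi$ plurisubharmonic, then
\begin{equation}\label{theta}
\Lev\theta(y)\ge\theta'(y)\Lev y\ge\theta'(y)\,y\Lev\varphi .
\end{equation}
Choose disjoint discs $|u-u_j|\le5s_j$, $j\ge1$, centered on the
segment, on which $r_\Pi=e^{\kappa x}-1$. We call them \emph{slots}.
Let $\chi_j$ be supported in the $j$th slot and equal to $1$ for
$|u-u_j|\le4s_j$. For $A_0$ large and $R_0$ small, put
\begin{gather}
r=r_\Pi(u)+\frac{2\theta(|z|^2/9)}{\theta(16/9)}
+\sum_{i\ge0}\Theta_i+\sum_{j\ge1}\Sigma_j,\label{initial}\\
\Theta_i=c_i\,\theta\big(4^iR_0^{-2}|w|^2e^{(A_0+i)|z|^2}\big),\qquad
\Sigma_j=c_j'\chi_j^2\,\theta\big(s_j^{-2}|u-u_j|^2e^{|z|^2+|w|^2}\big).
\notag
\end{gather}
Here $c_0=1$, and the other coefficients are positive and so small
that the series converge in $C^\infty$, with $\sum\Sigma_j$ small in
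$C^2$.

\begin{lemma}\label{start}
The function \eqref{initial} is admissible, and it is strictly
plurisubharmonic for $2s_j\le|u-u_j|\le3s_j$. The domain $\Omega$ is
homotopy equivalent to $\Pi$. Its first eigenvalue is as large, and
its volume as small, as we please, provided that $A_0^{-1}$, $R_0$,
and the diameter of $\Pi$ are small.
\end{lemma}

\begin{proof} By \eqref{theta},
$\Lev\Theta_i\ge(A_0+i)\,w\partial_w\Theta_i\,|dz|^2$. Each $\Theta_i$
vanishes near $w=0$, while at any point with $w\ne0$ some $\Theta_i$
is strictly plurisubharmonic in $(z,w)$. By \eqref{theta} and the
Cauchy--Schwarz inequality,
\[
\Lev\Sigma_j\ge\frac{w\partial_w\Sigma_j}{2|w|^2}\,(|dz|^2+|dw|^2)
-C_jc_j'|du|^2 .
\]
The last term is needed only where $|u-u_j|\ge4s_j$, and it is
absorbed by $\Lev r_\Pi$. This gives (A1), (A2), and the strict
plurisubharmonicity. We have $dr\ne0$ on $b\Omega$: for $w\neq0$
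because $wr_w>0$, and for $w=0$ because $\sum\Sigma_j$ is small.
Scaling $(z,w)$ to zero retracts $\Omega$ onto a small perturbation of
$\Pi$.

On $\Omega$ we have $|w|<2R_0$ and
$\Lev r\ge\min(A_0,(8R_0^2)^{-1})\,wr_w|dz|^2$. Thus \eqref{ratio} and
\eqref{H} bound $f_1$ by a small multiple of $Q(f)^{1/2}$. The same
holds for $f_2$ and $f_3$, by \eqref{catlin} with the weights
$|u-u_1|^2$ and $|w|^2$.
\end{proof}

The next lemma shows that new eigenvalues can come only from places
where (A2) fails to be uniform.

\begin{lemma}\label{tight}
Let $r_\nu$ and $r$ be admissible, with $r_\nu\to r$ in $C^2$. Let
$\Ex_\nu\subset\C^2$ be measurable sets with the following property:
for each $A$ there is $\eta>0$ such that, for large $\nu$,
\begin{equation}\label{unif}
\Lev r_\nu\ge A\,w\partial_wr_\nu|dz|^2\quad\text{at points of
$b\Omega_\nu$ with $|w|<\eta$, $(z,u)\notin\Ex_\nu$.}
\end{equation}
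Consider unit forms $f^\nu$ on $\Omega_\nu$, in sectors $k_\nu$, with
$Q(f^\nu)$ bounded.
\begin{enumerate}
\item If $|k_\nu|\to\infty$, then $\|f_1^\nu\|_{\Ex_\nu}\to1$.
\item If $\|f_1^\nu\|_{\Ex_\nu}\to0$ for every such sequence with
$k_\nu=k$, then $\lambda_{k,i}(\Omega_\nu)\to\lambda_{k,i}(\Omega)$
for all $i$.
\end{enumerate}
In an admissible family the $\lambda_{k,i}$ are continuous in the
parameter, and only finitely many of them take values below any given
bound.
\end{lemma}

\begin{proof} We claim that
\begin{equation}\label{layer}
\lim_{\epsilon\to0}\limsup_{\nu\to\infty}
\int_{\Omega_\nu\cap\{r>-\epsilon\}}
\big(|f^\nu|^2-1_{\Ex_\nu}|f^\nu_1|^2\big)=0 .
\end{equation}
Fix a small $\eta$. By (A1), inequality \eqref{catlin} with
$\varphi=e^{r/\epsilon}$ bounds the contribution of $f_2^\nu$, and
that of the whole form on $|w|\ge\eta$, by $C_\eta\epsilon$. With
$\varphi=\log(|w|^2+\eta^2)$ it bounds that of $f_3^\nu$ on $|w|<\eta$
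by $C\eta^2\log(1/\eta)$. Since $r$ is strictly increasing in $|w|$,
the fibers that meet $\{r>-\epsilon,\ |w|<\eta\}$ have radius less
than $2\eta$ when $\epsilon$ is small and $\nu$ is large. So
\eqref{unif} and \eqref{H} bound the remaining contribution by a
quantity that tends to zero with $\eta$. This proves \eqref{layer}.

By interior ellipticity, $f^\nu$ is bounded in $H^1$ on compact
subsets of $\Omega$. If $|k_\nu|\to\infty$, it tends to zero in $L^2$
on these sets, and (1) follows. In case (2), a subsequence of the
extensions of $f^\nu$ by zero converges in $L^2(\C^3)$ to some $f$.
The formal adjoint of $\dbar$ applied to these extensions is bounded
in $L^2(\C^3)$. Hence $f\in\dom Q$ and $Q(f)\le\liminf Q(f^\nu)$.
Applying this to almost minimizing $i$-dimensional subspaces, and
using Lemma~\ref{usc}, we obtain (2).

For the last assertion take $\Ex_\nu=\emptyset$. Then (2) gives
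continuity, and (1) shows that $\lambda_{k,1}\to\infty$ uniformly as
$|k|\to\infty$. The compactness just proved shows that
$\lambda_{k,i}\to\infty$ as $i\to\infty$, uniformly by Dini's theorem.
\end{proof}

\section{Auxiliary estimates}\label{aux}

Let $D$ be the unit disc. For a real function $g(z)$, the vector field
$Z_g=\partial_z-2g_z\partial_U$ on $\C^2_{(z,U)}$ is tangent to the
level sets of $\Re U+g$. In the coordinates $z$ and
$T=\operatorname{Im}U$ on a level set,
$\ov Z_g=\partial_{\bar z}-ig_{\bar z}\partial_T$.

To an operator $\B=\ov Z_g+(\text{a function})$ with formal adjoint
$\B^*$ we attach $\nabla_1=\B-\B^*$, $\nabla_2=-i(\B+\B^*)$, and the
energy
\[
E(V)=\tfrac14\big(\|\nabla_1V\|^2+\|\nabla_2V\|^2\big)
=\tfrac12\big(\|\B V\|^2+\|\B^*V\|^2\big).
\]
We write $E(V;K)$ for the first integral restricted to $z\in K$. Each
$\nabla_j$ is a real partial derivative in $z$ plus a skew-symmetric
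operator in $T$. So $m(z)=\|V(z,\cdot)\|$ obeys the diamagnetic
inequality
\begin{equation}\label{dia}
\tfrac14\int_K|\nabla m|^2\le E(V;K).
\end{equation}

\subsection{The model operator}
Let $Z_\infty=Z_{|z|^2}$ and
\[
\Phi=a|z|^2+|U|^2e^{|z|^2}+\Psi,\qquad\Psi\in C_0^\infty(\C^2;\R).
\]
On the surface $U=-|z|^2+iT$, let $E_\infty$ be the energy of
$\ov Z_\infty+\frac12\ov Z_\infty\Phi$. Let $q$ be the closure in
$L^2(D\times\R)$ of the form
\[
q(V)=E_\infty(V)+\tfrac12\int\Lev\Phi(Z_\infty)|V|^2,\qquad
V\in C_0^\infty(D\times\R).
\]

\begin{lemma}\label{model}
One can choose $a>1$ and $\Psi$ so that $\Phi-(a-1)|z|^2$ is strictly
plurisubharmonic and $q$ has discrete spectrum, with first two
eigenvalues satisfying $\mu_1<\mu_2$ and $\mu_1+1<a-1$.
\end{lemma}

\begin{proof} The principal parts of $\nabla_1,\nabla_2$ are the
Heisenberg vector fields, and $\Lev\Phi(Z_\infty)\ge T^2$ for large
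$|T|$. The spectrum is therefore discrete, by H\"ormander's
subelliptic estimate \cite{Ho67}. When $\Psi=0$, conjugation by
$e^{iaT/2}$ removes $a$ from $E_\infty$, so $\mu_1-a/2$ does not
depend on $a$. Fix $a$ large.

Adding $(\Re U+|z|^2)\phi$ to $\Phi$, with $\phi\in C_0^\infty$ real,
leaves $E_\infty$ unchanged and adds the potential $\phi/2$ to $q$.
Two orthonormal functions $V,V'$ cannot satisfy both $|V|=|V'|$ and
$V\ov{V'}=0$. So if $\mu_1$ is multiple, the compression of some such
potential to its eigenspace is not scalar, and a small multiple of
that potential lowers the multiplicity. Finitely many arbitrarily
small steps make $\mu_1$ simple.
\end{proof}

We fix this $\Phi$ and put $\gamma=\frac14\min(1,\mu_2-\mu_1)$.

\subsection{A system of fluxes}
Let $\nu$ be a large integer, and let $\beta$ range over a compact
interval $I\subset[2,\infty)$. For small $d>0$ set
\[
h=e^{-\nu/d^2},\qquad L=\frac{\pi}{2\beta d^2},\qquad\eps=e^{-L},
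\qquad\text{so that }\ \eps^{-\nu}\le h^{-\pi/4}.
\]
Let $\xi_0=h^{-n}$, where $n\ge1$ depends only on $\nu$ and is chosen
in Section~\ref{rescale}, and put $M=2d^2\xi_0/\pi$.

Constants $C$ are independent of $\nu$ and $d$, while $C_\nu$ and
$c_\nu$ may depend on $\nu$. In this section and the next, $o(1)$
tends to zero as $d\to0$ \emph{with $\nu$ fixed}, uniformly in all
other variables. In the end we choose $d=d_\nu$ so small that all
these errors are less than $1/\nu$.

The squares of side $2d$ of a lattice that are contained in $D$ are
called \emph{cells}. Mark the centers $z_j$ of the four quarters of
each cell. For each cell choose an integer
$n'\in[M,(1+\sqrt d)M]$, and give its four points weights $a_j,b_j$ by
\[
(\xi_0a_j,\ \nu b_j)=(n',0),\quad(n',0),\quad(n'+1,0),\quad
(n'-\sqrt d,\ \sqrt d).
\]
Thus $n_j=\xi_0a_j+\nu b_j$ is an integer. Let $\ell$ be a smooth
radial function that equals $\log|z|$ for $|z|\ge1$ and is strictly
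subharmonic for $|z|<1$. Put $\ell_\eps(z)=\ell(z/\eps)+\log\eps$ and
\[
g=1+\sum a_j\ell_\eps(z-z_j)+\theta(|z|^2)+d^{1/16}\xi_0^{-1}|z|^2,
\qquad G=\sum b_j\ell_\eps(z-z_j).
\]
Let $\rho=\dist(z,\{z_j\})$, $D_{\rm in}=\{\rho\le d^{3/2}\}$, and
$D_{\rm out}=D\setminus D_{\rm in}$. We have
$a_j=(2d^2/\pi)(1+O(\sqrt d))$, and
$\frac2\pi\int_D\log|z-\zeta|\,dA(\zeta)=|z|^2-1$ on $D$. Comparing
sums with integrals, we find for $|z|\le4$
\begin{equation}\label{gbound}
|g|\le C,\qquad|\nabla g|\le C\Big(1+\frac{d^2}{\max(\rho,\eps)}\Big),
\qquad e^{2|G|}\le h^{-1},
\end{equation}
with $C$ independent of $I$, and
\begin{equation}\label{glimit}
\sup_{D_{\rm out}}\big(|g-|z|^2|+|\nabla(g-|z|^2)|\big)=o(1).
\end{equation}

For $m\in H^1(\C)$, let $m_j(s)$ be the quadratic mean of $m$ on the
circle $|z-z_j|=s$. For $s<s'$,
\begin{equation}\label{circles}
|m_j(s)-m_j(s')|^2\le\frac{\log(s'/s)}{2\pi}
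\int_{s<|z-z_j|<s'}|\nabla m|^2 .
\end{equation}
We also use the Sobolev bound
$\int_Km^2\le C|K|^{1/2}\|m\|_{H^1}^2$.

\begin{lemma}\label{capacity}
For $m\ge0$ supported in $|z|\le2$ we have
$\|m\nabla g\|\le C\|m\|_{H^1}$. If moreover $\|m\|_{H^1}\le C_\nu$
and $\int_{\rho<\eps/2}m^2=\eps^2o(1)$, then
\[
\tfrac14\int_{D_{\rm in}}|\nabla m|^2\ge\beta\int_Dm^2-o(1).
\]
\end{lemma}

\begin{proof} On the quarter $K_j$ centered at $z_j$, \eqref{circles}
and the Poincar\'e inequality give
\[
\int_{K_j}\frac{m^2}{\max(\rho,\eps)^2}\le
CLd^{-2}\int_{K_j}m^2+CL^2\int_{K_j}|\nabla m|^2 .
\]
Since $d^2L\le1$, the first assertion follows from \eqref{gbound}.

For the second, choose radii $\rho_j\in(\eps/4,\eps/2)$ with
$\sum m_j(\rho_j)^2=o(1)$. By \eqref{circles},
\[
\tfrac14\int_{D_{\rm in}}|\nabla m|^2\ge
\frac{\pi}{2L}\sum_j\big(m_j(d^{3/2})-m_j(\rho_j)\big)^2 ,
\]
and $\pi/2L=\beta d^2$. The square of the difference between
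$m_j(d^{3/2})$ and the quadratic mean of $m$ on $K_j$ is at most
$C\log(1/d)\int_{K_j}|\nabla m|^2$. The cells cover $D$ up to area
$O(d)$. Hence $d^2\sum m_j(d^{3/2})^2=\int_Dm^2+o(1)$.
\end{proof}

Let $E_{k,\xi}$ be the energy of the operator
$\partial_{\bar z}+(\xi g+kG)_{\bar z}$ on functions of $z$ alone.

\begin{lemma}\label{filter}
The integers $n'$ can be chosen, independently of $\beta$, so that the
following holds. If $1\le k\le\nu^2$, $|\xi|\le d^{-1/4}\xi_0$, and
$V\in H^1$ is supported in $|z|\le2$, then
\[
\int_D|V|^2\le\big(o(1)+\Upsilon\big)\big(E_{k,\xi}(V)+\|V\|^2\big).
\]
Here $\Upsilon=0$ if $\nu\nmid k$, and
$\Upsilon=C(1+|\xi-p\xi_0|)^{-1}$ if $k=p\nu$.
\end{lemma}

\begin{proof} The form $4E_{k,\xi}$ is a magnetic Dirichlet integral.
Its flux through the circle $|z-z_j|=s$, $\eps\le s\le d/2$, in units
of $2\pi$, is
\[
\xi a_j+kb_j+2yd^{1/16}s^2,\qquad y=\xi/\xi_0 .
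\]
Suppose that for some $z_j$ in a cell $K$ this stays at distance at
least $\alpha\ge2/L$ from $\Z$. Expanding in Fourier series on
circles, we see that $4E_{k,\xi}(V;K)$ is at least
$2\pi\alpha^2\int_\eps^{d/2}m_j(s)^2ds/s$, where $m=|V|$. So there is
a radius $s\le d/2$ with $\log(d/2s)\le1/\alpha$ and
$m_j(s)^2\le C\alpha^{-1}E_{k,\xi}(V;K)$. By \eqref{dia},
\eqref{circles}, and the Poincar\'e inequality,
\begin{equation}\label{cell}
\int_K|V|^2\le Cd^2\alpha^{-1}E_{k,\xi}(V;K).
\end{equation}
By the Sobolev bound, we may disregard any set of area $o(1)$.

Suppose first that $k=p\nu$ and $|y-p|\le1/(4M)$. We may assume that
$|\xi-p\xi_0|$ exceeds a large constant. At the first point of each
cell, $\dist(yn',\Z)\ge M|y-p|=(2d^2/\pi)|\xi-p\xi_0|$, and the last
term of the flux is $d^2o(1)$. So \eqref{cell} gives the assertion.

In all other cases, call a cell \emph{resonant} if the numbers
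\[
yn',\qquad y(n'+1),\qquad yn'+(k/\nu-y)\sqrt d
\]
are all within $d$ of $\Z$. On other cells \eqref{cell} holds with
$\alpha=d/2$. It remains to arrange that the resonant cells have total
area $o(1)$. If there is a resonant cell, then $\dist(y,\Z)\le2d$.
Since $|k/\nu-y|\sqrt d<1/2$, also $|k/\nu-y|\le2\sqrt d$. For small
$d$ this forces $k=p\nu$, and $s=|y-p|$ lies in $[1/(4M),2d]$.

Choose the integers $n'$ independently and uniformly at random. For
fixed $s$ in this interval, the possible values of $sn'$ form a
progression of step at most $2d$ and length at least $\sqrt d/5$. So
$\dist(sn',\Z)\le2d$ with probability at most $C\sqrt d$. Take a net
of at most $5M$ values of $s$, with mesh $d/(2M)$. Let
$N'\approx d^{-2}$ be the number of cells, and let
$\eta=(\log1/d)^{-1/2}$. The probability that, for some point of the
net, this event occurs in at least $\eta N'$ cells is at most
\[
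5M\,2^{N'}(C\sqrt d)^{\eta N'} .
\]
This is less than $1$ for small $d$, because $\log M\le C_\nu N'$. For
a choice outside this event, fewer than $\eta N'$ cells are resonant,
whatever $k$ and $\xi$ may be.
\end{proof}

\section{Rescaling the $\dbar$-Neumann Laplacian}\label{rescale}

Let $r$ belong to an admissible family that is given by
\eqref{initial} over the $j$th slot. Translate so that $u_j=0$, and
write $s=s_j$. Put
\[
\Phi_\nu=a|z|^2+\nu^2\log\big(1+\nu^{-2}|U|^2e^{|z|^2}\big)+\Psi .
\]
Then $\Phi_\nu\to\Phi$ locally in $C^\infty$, and the derivatives of
$\Phi_\nu$ of each positive order are bounded by $C_\nu$ for
$|z|\le4$. For large $\nu$, $\Phi_\nu-(a-1)|z|^2$ is strictly
plurisubharmonic, and \eqref{theta} has the analogue
\begin{equation}\label{confine}
\Lev\Phi_\nu\ge\tfrac12\min(|U|^2,\nu^2)|dz|^2\quad
\text{off the support of }\Psi .
\end{equation}
Define
\begin{gather*}
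\varphi=2G(z)+\nu^{-1}\Phi_\nu(z,u/h),\qquad\sigma=x+hg(z),\\
Y=h^{-6}|w|^2e^\varphi,\qquad H(z,y)=y+\theta(ye^{\nu|z|^2}).
\end{gather*}
The $C^\nu(\mathcal X)$ norm of $H(z,Y)$ is at most $h^{-C_\nu}$. So
we can choose $\delta\le h^3$, a power of $h$ with exponent depending
only on $\nu$, such that $\|\delta H(z,Y)\|_{C^\nu}\le h$. Set
$\tau_0=\delta^{-2}$ and $\xi_0=h\tau_0$. Let $\chi(u)$ be supported
in $|u|<3s$ and equal to $1$ for $|u|\le2s$. The perturbed domain
$\Omega_\nu$ is defined by
\begin{equation}\label{rnu}
r_\nu=r+\chi\Big(e^{\kappa(\sigma+\delta H(z,Y))}-e^{\kappa x}
-\sum_{i>\nu}\Theta_i\Big).
\end{equation}
Let $S=-\sigma/\delta$ and $S_\nu=1+\max_{|z|\le4}H(z,2)$.

\begin{lemma}\label{perturb}
We have $r_\nu\to r$ in $C^\infty$, uniformly in the parameters. For
large $\nu$, the $r_\nu$ form an admissible family, with $\beta$ as an
additional parameter. Condition \eqref{unif} holds with
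\[
\Ex_\nu=\{|z|<3/2,\ |u|<\nu h,\ 0<S<S_\nu\}.
\]
\end{lemma}

\begin{proof} Convergence follows from
$\|hg\|_{C^\nu}\le C_\nu h^{1/5}$. For $|u|\ge3s$ nothing has changed.
For $2s\le|u|\le3s$, $r_\nu$ is strictly plurisubharmonic uniformly in
$\nu$, by Lemma~\ref{start}. For $|u|\le2s$, $r_\nu$ is the sum of the
strictly plurisubharmonic function $e^{\kappa(\sigma+\delta H)}-1$ and
of plurisubharmonic terms from \eqref{initial}. Since
$w\partial_wr_\nu=O(|w|^2)$, admissibility follows.

The terms from \eqref{initial} satisfy the inequality in \eqref{unif}
separately, so only $\sigma+\delta H$ needs attention, for
$|u|\le2s$. With $Y'=Ye^{\nu|z|^2}$ we have
$w\partial_wH=Y+\theta'(Y')Y'$ and
\begin{equation}\label{levH}
\Lev(\sigma+\delta H)\ge\delta\,w\partial_wH\,\Lev\varphi
+\big(hg_{z\bar z}+\delta\nu\theta'(Y')Y'\big)|dz|^2 .
\end{equation}
The right side is at least $\frac\nu2\delta\,w\partial_wH|dz|^2$ in
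each of three cases: if $Y\ge2$; if $|u|\ge\nu h$, by
\eqref{confine}; and if $Y<2$ and $|z|\ge3/2$, since then
$hg_{z\bar z}\ge h$. At any other boundary point $|w|\le h^2$, by
\eqref{gbound}, and the terms from \eqref{initial} vanish. So
$S=H(z,Y)<S_\nu$, and $(z,u)\in\Ex_\nu$ unless $w=0$, in which case
the inequality is trivial.
\end{proof}

We work over the set
\[
\W=\{|z|<2,\ |t|<e^{-10}s,\ 0<S<S_\nu\}\supset\Ex_\nu .
\]
Over $\W$, and equally for $S<2S_\nu$, the domain $\Omega_\nu$ is
given by $H(z,Y)<S$. Thus $R\le h^2$ and
\[
\psi=\varphi+\psi_1(z,S)+\text{const},\qquad\text{where }\
H(z,e^{-\psi_1})=S .
\]
The function $\psi_1$ is independent of $d$. It is decreasing in $S$,
and $\partial_S^2\psi_1\ge c_\nu$ because $H$ is convex in $y$. In the
\emph{core} $S<e^{-4\nu}$ we have $\psi_1=-\log S$. In the
\emph{shell} $e^{-4\nu}/2\le S<S_\nu$ its derivatives are bounded by
$C_\nu$. From \eqref{ratio}, \eqref{levH}, and
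$w\partial_wH\le C_\nu S$ we get
\begin{equation}\label{levpsi}
\Lev\psi\ge\Lev\varphi+c_\nu h\,g_{z\bar z}|\sigma|^{-1}|dz|^2 .
\end{equation}

For the rest of this section, $f\in\dom Q$ is a smooth form on
$\Omega_\nu$ in sector $k$, with $\|f\|\le1$ and $Q(f)\le\nu$. Since
$\Lev\varphi\ge(a-1)\nu^{-1}|dz|^2$, \eqref{H} gives
\begin{equation}\label{range}
\|f_1\|_\W^2\le C\nu^{-1}Q(f)\quad\text{unless }1\le k\le\nu^2 .
\end{equation}
We therefore assume $1\le k\le\nu^2$. By \eqref{levpsi} and \eqref{H},
for each fixed $\eta>0$ we have, within $\W$,
\begin{equation}\label{small}
\|f_1\|^2_{\{\rho<\eps/2\}}=\eps^2o(1),\quad
\|f_1\|_{\{|z|>1+\eta\}}=o(1),\quad
\|f_1\|_{\{\tau_0|\sigma|<d^{1/8}\}}=o(1).
\end{equation}
Indeed, the coefficient $hg_{z\bar z}/|\sigma|$ on these sets is at
least $c_\nu hd^2/(\delta\eps^2)$, $c_{\nu,\eta}h/\delta$, and
$d^{-1/16}$, respectively.

Let $F=\chi_1(z)\chi_2(t)f_1$. Here the cut-offs are supported in
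$|z|<2$ and $|t|<e^{-10}s$, take values in $[0,1]$, and equal $1$ for
$|z|\le3/2$ and for $t$ near $0$. Then $\|\dbar F\|\le C_\nu$.
Introduce $T=t/h$ and $\omega=w/R\in D$, and put
\[
v(z,T,\sigma,\omega)=h^{1/2}R\,F .
\]
Then $\|v\|=\|F\|_\W$. With $U=u/h$, the field $Z_g$ is
$\partial_z-2hg_z\partial_u$. Its lift
\[
Z=Z_g-(Z_g\psi)\,w\partial_w
\]
annihilates $\sigma$ and $|\omega|$. It is smooth up to $\sigma=0$,
since $Z_g\psi=Z_g\varphi$ in the core. We have
$Z(\arg w)=\frac i2Z_g\psi$. So under $F\mapsto v$ the operators
$F\mapsto\ov ZF$ and $F\mapsto-\dv(FZ)$ become
\[
\B=\ov Z_g+\tfrac k2\ov Z_g\psi\qquad\text{and}\qquad\B^* .
\]
These act in $(z,T)$, with $\sigma$ and $\omega$ as parameters. Let
$E$ be the energy of $\B$, integrated over the parameters, and let
\[
\bb=\int_\W\Lev\psi(Z_g)\,\pi R^2|F^b|^2 .
\]

\begin{lemma}\label{energy}
We have $E(v)+\frac12\bb\le Q(f)+C_\nu\|v\|^2_{\rm shell}+o(1)$.
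Moreover,
\begin{equation}\label{pauli}
\bb\ge\frac k\nu\int\min\big(\Lev\Phi_\nu(Z_g),\nu^2\big)|v|^2-o(1).
\end{equation}
\end{lemma}

\begin{proof} Let $X$ be a $(1,0)$ vector field tangent to each face
$\{r'=0\}$ of a piecewise smooth domain. Two integrations by parts
give
\[
\int|\dv X|^2=\int\sum_{j,l}\partial_{\bar l}X^j\,
\ov{\partial_{\bar j}X^l}
+\sum_{\rm faces}\int\Lev r'(X)\frac{dS}{|\nabla r'|}.
\]
Apply this to $X=FZ$ on the part of $\Omega_\nu$ over $\W$. The face
in $b\Omega_\nu$ contributes $\bb$. The face $S=S_\nu$ contributes a
nonpositive amount, since $\Lev(-\sigma)\le0$. The matrix
$(\partial_{\bar l}Z^j)$ is strictly triangular, so the interior
integrand is
\[
|\ov ZF|^2+2\Re\sum_l\partial_{\bar l}F\;\ov{F\,\ov Z(Z^l)} .
\]
The quantities $Z^2$, $Z^3$, and $\ov Z(Z^l)$ are all bounded by
$C_\nu h\eps^{-2}=o(1)$. Using \eqref{small} for the derivative of
$\chi_1$, we conclude that
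\begin{equation}\label{BB}
\|\B v\|^2\le\|\partial_{\bar z}f_1\|^2+o(1),\qquad
\|\B^*v\|^2\le\|\B v\|^2+\bb+o(1).
\end{equation}

Next write $(f_1,f_2)=f_1Z_g+\alpha\partial_u$. Since $Z_gS=0$, the
chain rule and the properties of $\psi_1$ give
\[
\Lev\psi_1(f_1,f_2)\ge\big(\Lev\psi_1(Z_g)-C_\nu1_{\rm shell}\big)|f_1|^2
+c_\nu\delta^{-2}|\alpha|^2 ,
\]
and $\Lev\psi_1(Z_g)\ge-C_\nu1_{\rm shell}$. By the Cauchy--Schwarz
inequality and $\varphi_{u\bar u}\le C_\nu h^{-2}$,
\[
\Lev\varphi(f_1,f_2)\ge(1-h)\Lev\varphi(Z_g)|f_1|^2
-C_\nu h^{-3}|\alpha|^2 .
\]
The terms in $\alpha$ have a nonnegative sum. So by Lemma~\ref{disc}
the boundary term in \eqref{MK} is at least
$(1-h)\bb-C_\nu\|v\|_{\rm shell}^2-o(1)$. In particular
$\bb\le C_\nu$. Together with \eqref{BB} this proves the first
assertion. Finally, \eqref{pauli} follows from
$\Lev\psi\ge\nu^{-1}\Lev\Phi_\nu$ and Lemma~\ref{disc}.
\end{proof}

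Let $m(z)=\|v(z,\cdot)\|$. By \eqref{dia},
$\|m\|_{H^1}\le C_\nu$. By \eqref{small}, the Sobolev bound, and
Lemma~\ref{capacity},
\begin{equation}\label{cap}
\int_{\C\setminus D}m^2=o(1),\qquad
E(v;D_{\rm in})\ge\beta\|v\|^2-o(1).
\end{equation}
Let $\mathbf e(\sigma,\omega)$ be the function
$\omega^{\nu-1}|\sigma|^{\nu/2}e^{\tau_0\sigma}$, restricted to the
core and normalized in $L^2$.

\begin{lemma}\label{select}
\begin{enumerate}
\item If $\nu\nmid k$, then $\|v\|=o(1)$.
\item If $k=p\nu$, then $\|v\|_{\rm shell}=o(1)$, and the Fourier
transform of $v$ in $T$ has norm $o(1)$ outside
$|\xi-p\xi_0|\le1/d$.
\item If $k=\nu$, then $\|v-V\otimes\mathbf e\|=o(1)$, where
$V(z,T)=\langle v(z,T,\cdot),\mathbf e\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof} The field
$2(\partial_{\bar u}-\psi_{\bar u}\bar w\partial_{\bar w})$ acts on
$v$ as $\partial_\sigma+i\partial_t+k\psi_{\bar u}$. Since
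$|\sigma\psi_{\bar u}|\le C_\nu$ and $|w|\le h^2$, we have on
$S<2S_\nu$
\begin{equation}\label{normal}
\big\|\sigma(\partial_\sigma+i\partial_t)v+k\sigma\psi_{\bar u}v\big\|
=o(1).
\end{equation}
For functions of compact support,
$\|\partial_t\,\cdot\|\le\|(\partial_\sigma+i\partial_t)\cdot\|$.
Apply this to $\sigma v$, which vanishes at $\sigma=0$, after cutting
it off in $S_\nu<S<2S_\nu$. We obtain, over $\W$,
\begin{equation}\label{freq}
\|\sigma\partial_tv\|\le C_\nu .
\end{equation}
The frequency dual to $t$ is $\xi/h$. So \eqref{freq} and the last
part of \eqref{small} show that the portion of $v$ with
$|\xi|>d^{-1/4}\xi_0$ has norm $o(1)$.

Let $E_0$ be the energy of $\B_0=\ov Z_g+kG_{\bar z}$. The difference
$\B-\B_0$ is a function bounded by $C_\nu(1+|\nabla g|)$. Lemmas
\ref{capacity} and \ref{energy} give $E_0(v)\le C_\nu$. The Fourier
transform in $T$ turns $E_0$ into the integral of the $E_{k,\xi}$.
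Lemma~\ref{filter} and \eqref{cap} now give (1) and the second part of
(2). In the shell, $\tau_0|\sigma|\ge c_\nu/\delta$. So the first part
of (2) follows from \eqref{freq}.

Let $k=\nu$. Obtain $v'$ from $v$ by restricting to
$|\xi-\xi_0|\le1/d$ and multiplying by a cut-off $\chi_3(S)$ that is
supported in the core and equals $1$ off the shell. By (2),
$\|v-v'\|=o(1)$. In the core $\sigma\psi_{\bar u}=-\frac12+o(1)$, and
$|\sigma|/(hd)=o(1)$. So \eqref{normal} yields
$\|\mathcal Tv'\|=o(1)$, where
$\mathcal T=\sigma\partial_\sigma-\tau_0\sigma-\nu/2$. In the variable
$y=\log(\tau_0|\sigma|)$, $\mathcal T$ is unitarily equivalent to
$\partial_y+e^y-(\nu+1)/2$ on $L^2(\R)$. Hence
\[
\mathcal T\mathcal T^*\ge\min_y\Big(\big(e^y-\tfrac{\nu+1}2\big)^2
+e^y\Big)\ge\tfrac34 .
\]
Thus $v'$ is within $o(1)$ of its projection, in the variable
$\sigma$, onto the function $|\sigma|^{\nu/2}e^{\tau_0\sigma}$ that
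spans $\ker\mathcal T$. By Lemma~\ref{disc}, $v$ is within $o(1)$ of
its projection, in $\omega$, onto $\omega^{\nu-1}$. These projections
commute, and (3) follows.
\end{proof}

\section{Estimates on the new eigenvalue}\label{new}

From now on $d=d_\nu$, and $o(1)$ refers to $\nu\to\infty$. In sector
$\nu$ the fluxes at frequency $\xi_0$ are the integers $n_j$, and they
can be removed by a change of gauge. Put
\[
\Gamma(z,T)=e^{i\xi_0T}\prod_j\Big(\frac{z-z_j}{|z-z_j|}\Big)^{n_j}.
\]
For $k=\nu$, in the core, and for $z\in D$ with $\rho\ge\eps$, we have
\begin{equation}\label{gauge}
\Gamma^{-1}\B\,\Gamma=\ov Z_g+\tfrac12\ov Z_g\Phi_\nu+d^{1/16}z ,
\end{equation}
where $\Phi_\nu$ is evaluated at $U=\sigma/h-g+iT$. By
\eqref{glimit}, on $D_{\rm out}$ the coefficients of \eqref{gauge} and
the function $\Lev\Phi_\nu(Z_g)$ converge to those of the model,
uniformly for bounded $T$.

\begin{lemma}\label{upper}
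There is a constant $C_0$, independent of $I$ and of the domain, such
that
$\lambda_{\nu,1}(\Omega_\nu)\le\beta+\mu_1+\gamma/8+C_0/\beta+o(1)$.
\end{lemma}

\begin{proof} Fix $V_0\in C_0^\infty(D\times\R)$ with $\|V_0\|=1$ and
$q(V_0)\le\mu_1+\gamma/8$. Let $\zeta(z)$ be $0$ for $\rho\le\eps$,
equal to $1$ on $D_{\rm out}$, and linear in $\log\rho$ in between.
Put
\begin{gather*}
W(z,t)=e^{\nu\varphi/2}\big|_{\sigma=0}\;e^{-i\tau_0t}\,
(\Gamma\zeta V_0)(z,t/h),\\
F=c\,\chi_3(S)\,w^{\nu-1}e^{\tau_0(\sigma+it)}
\big(W-i\sigma\partial_tW\big),
\end{gather*}
where $c>0$ is chosen so that $\|F\|=1$. The Lipschitz form $f$ with
coefficient vector $FZ$ lies in sector $\nu$ and in $\dom Q$. The
function $v$ corresponding to this $F$ is
$\Gamma\zeta V_0\otimes\mathbf e$, up to an error that is $o(1)$ in
norm and in energy.

We have $F_{\bar w}=0$ and
$(\partial_\sigma+i\partial_t)(W-i\sigma\partial_tW)=\sigma\partial_t^2W$.
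Hence
\[
\|F_{\bar u}\|\le C_\nu\big(\delta h^{-2}+e^{-c_\nu/\delta}\big)=o(1).
\]
The coefficients $Z^2,Z^3$ and their $\dbar$-derivatives are $o(1)$ in
the core, and $\|\ov ZF\|^2\le2E(v)$, which is bounded as we show
below. It follows that $\|f\|=1+o(1)$ and $\|\dbar f\|=o(1)$. Also
\[
\|\dbar^*f\|^2=\|\B^*v\|^2=E(v)+\tfrac12\langle[\B,\B^*]v,v\rangle,
\qquad
[\B,\B^*]=-2ig_{z\bar z}\partial_T+\nu\Re Z_g\ov Z_g\varphi .
\]
On the support of $v$, $G$ is harmonic and
$\xi_0g_{z\bar z}=d^{1/16}$. Therefore
\[
Q(f)=E(v)+\tfrac12\int\Lev\Phi_\nu(Z_g)|v|^2+o(1).
\]
We evaluate the right side by \eqref{gauge}. The terms quadratic in
$\nabla\zeta$ give $\frac14\int|\nabla\zeta|^2|V_0|^2=\beta+o(1)$.
Since the connection is skew-symmetric, the terms linear in
$\nabla\zeta$ are bounded by $C\int|\nabla\zeta|=o(1)$. The remaining
terms give $q(V_0)+o(1)$ on $D_{\rm out}$. On $D_{\rm in}$ they are
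bounded by
\[
C\int_{D_{\rm in}}(1+|\nabla g|^2)\le Cd^2L+o(1)\le C_0/\beta+o(1).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
For $i=1,2$ we have
$\lambda_{\nu,i}(\Omega_\nu)\ge\beta+\mu_i-o(1)$.
\end{lemma}

\begin{proof} We argue along a sequence of convergent parameters. Let
$f^\nu$ be smooth unit forms in sector $\nu$ with $Q(f^\nu)$ bounded.
Let $v_\nu$ and $V_\nu$ be as in Lemma~\ref{select}, and put
$\widetilde V_\nu=\Gamma^{-1}V_\nu$. By Lemmas \ref{tight},
\ref{perturb}, and \ref{select} and by \eqref{cap}, the norms of
$v_\nu$ and of $\widetilde V_\nu|_{D\times\R}$ tend to $1$, and
\begin{equation}\label{split}
Q(f^\nu)\ge\beta+E(v_\nu;D_{\rm out})+\tfrac12\bb-o(1).
\end{equation}
In particular $E(v_\nu)$ and $\bb$ are bounded independently of $\nu$,
and so is $m_\nu=\|v_\nu(z,\cdot)\|$ in $H^1(\C)$.

We claim that $\widetilde V_\nu$ is precompact in $L^2(D\times\R)$. By
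\eqref{pauli} and \eqref{confine}, its squared norm on $|T|>A$ is at
most $CA^{-2}+o(1)$. Fix $\chi_4\in C_0^\infty(\R)$. In the core and
for $T$ in the support of $\chi_4$, we have
$|\B-\B_0|\le C(1+|\nabla g|)$ with $C$ independent of $\nu$. So
Lemma~\ref{capacity} shows that $E_0(\chi_4V_\nu)$ is bounded. By
Lemmas \ref{filter} and \ref{select}(2), the Fourier transform of
$\chi_4\widetilde V_\nu$ has squared norm at most $C/A+o(1)$ on
$D\times\{|\xi|>A\}$. Thus $\widetilde V_\nu$ is uniformly
approximated by its projections onto finite dimensional spaces of
functions of $T$.

It therefore suffices to consider
$\langle\widetilde V_\nu(z,\cdot),\phi\rangle$ for
$\phi\in C_0^\infty(\R)$. By \eqref{gauge}, these functions are
bounded in $H^1(D_{\rm out})$. Extend them to the discs of
$D_{\rm in}$ by reflection from the concentric annuli of twice the
radius, cutting off after subtracting the mean. The extensions are
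bounded in $H^1(D)$. On $D_{\rm in}$ both the extensions and $m_\nu$
tend to zero in $L^2$, by the Sobolev bound. Rellich's theorem proves
the claim.

Pass to a subsequence with $\widetilde V_\nu\to V_\infty$, so that
$\|V_\infty\|=1$. The extensions above converge weakly in $H^1(D)$.
Testing against products of functions of $z$ and of $T$ in
\eqref{gauge}, we see that
$1_{D_{\rm out}}\Gamma^{-1}\langle\nabla_jv_\nu,\mathbf e\rangle$
converges weakly to the model derivative $\nabla_jV_\infty$. By
\eqref{split}, \eqref{pauli}, and Fatou's lemma,
\[
\liminf Q(f^\nu)\ge\beta+E_\infty(V_\infty)
+\tfrac12\int\Lev\Phi(Z_\infty)|V_\infty|^2 .
\]
By \eqref{cap}, the function $\|V_\infty(z,\cdot)\|=\lim m_\nu$
belongs to $H^1_0(D)$. Hardy's inequality gives
$V_\infty/(1-|z|)\in L^2$. Cutting off in $z$ and $T$ and applying
Friedrichs' lemma, we find $V_\infty\in\dom q$. Hence
$\liminf Q(f^\nu)\ge\beta+q(V_\infty)\ge\beta+\mu_1$.

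The map $f^\nu\mapsto\widetilde V_\nu$ is linear. So any two
dimensional space of smooth forms in sector $\nu$ contains a unit form
for which $\widetilde V_\nu$ is orthogonal to the ground state of $q$.
For such forms $q(V_\infty)\ge\mu_2$. The lemma follows from the
min-max principle.
\end{proof}

Fix $\lambda_*$ with $\lambda_*-\mu_1\ge\max(2,8C_0/\gamma)$.

\begin{proposition}\label{create}
Let $\Omega$ range over an admissible family that is given by
\eqref{initial} over some slot, and let $J\subset[\lambda_*,\infty)$
be a compact interval. There are admissible families $\Omega_\nu$,
with an additional parameter $\lambda\in J$, whose defining functions
agree with $r$ outside that slot and tend to $r$ in $C^\infty$, such
that the following hold uniformly in all parameters.
\begin{enumerate}
\item For each $(k,i)$,
$\lambda_{k,i}(\Omega_\nu)\to\lambda_{k,i}(\Omega)$.
\item For large $\nu$,
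$|\lambda_{\nu,1}(\Omega_\nu)-\lambda|\le\gamma/2$.
\item There is $k_0$ such that, for large $\nu$,
$\lambda_{k,i}(\Omega_\nu)\ge\lambda+3\gamma$ whenever $|k|\ge k_0$
and $(k,i)\ne(\nu,1)$.
\end{enumerate}
\end{proposition}

\begin{proof} Use \eqref{rnu} with $\beta=\lambda-\mu_1$. By
compactness of the parameter space, it is enough to argue along
convergent sequences of parameters. A fixed $k\ge1$ is not divisible
by large $\nu$. So (1) follows from \eqref{range},
Lemma~\ref{select}(1), and Lemma~\ref{tight}(2). Lemmas \ref{upper}
and \ref{lower} give (2), and also (3) in sector $\nu$.

If (3) failed in the other sectors, there would be a subsequence of
smooth unit forms $f^\nu$ in sectors $k_\nu\ne\nu$, with
$|k_\nu|\to\infty$ and $Q(f^\nu)<\lambda+3\gamma$. By
Lemma~\ref{tight}(1), $\|f_1^\nu\|_{\Ex_\nu}\to1$. By \eqref{range}
and Lemma~\ref{select}, $k_\nu=p\nu$ with $2\le p\le\nu$, and the
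shell is negligible. Since $\Lev\Phi_\nu(Z_g)\ge a-1$,
Lemma~\ref{energy} and \eqref{cap} give
\[
Q(f^\nu)\ge\beta+(a-1)-o(1)\ge\lambda+4\gamma-o(1),
\]
a contradiction.
\end{proof}

Theorem~\ref{main3} follows from Lemma~\ref{start} and
Proposition~\ref{create}.

\section{Domains that sound the same}\label{match}

We now prove Theorem~\ref{main2}. Theorem~\ref{main} is the case in
which the $\Pi_\alpha$ have different numbers of holes.

Put $\Lambda_n=\lambda_*+(n+1)\gamma$ for $n\ge0$. Since we may dilate
all the domains at the end, we can assume that the given numbers
exceed $\Lambda_0$. After deforming and shrinking the $\Pi_\alpha$,
Lemma~\ref{start} provides admissible domains
$\Omega^1,\dots,\Omega^N$ that satisfy part (2) of the theorem and
have first eigenvalues greater than $\Lambda_0$.

We modify these domains in a sequence of \emph{steps}. Step $l$
applies Proposition~\ref{create} to one of them, in a slot not used
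before, and introduces a new parameter in an interval $J_l$. A
\emph{label} is a triple $(\alpha,k,i)$. Its \emph{value} is
$\lambda_{k,i}(\Omega^\alpha)$, a continuous function of the
parameters introduced so far. We also regard each term of the given
sequence as a label, with $\alpha=0$ and constant value. Initially all
labels are \emph{untreated}. Each will become either a \emph{source}
or a \emph{copy} of a source.

The steps are grouped in rounds $n=0,1,2,\dots$. At the start of round
$n$, all values of all untreated labels will exceed $\Lambda_n$. By
Lemma~\ref{tight}, only finitely many untreated labels take a value at
most $\Lambda_{n+1}$. Declare these to be sources, and let $M_n$ be an
upper bound for their values. For each new source $(\alpha,k,i)$ and
each $\alpha'\in\{1,\dots,N\}$ other than $\alpha$, perform one step
on $\Omega^{\alpha'}$, with
\[
J_l=[\Lambda_n-\gamma,\ M_n+\gamma],
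\]
and declare $(\alpha',\nu,1)$ to be a copy of that source.

Before step $l$, choose $\epsilon_l>0$ so small that, for every value
of the parameters, a change of size $\epsilon_l$ in the $C^2$ norm of
the defining functions raises no $\lambda_{k,i}$ with $|k|,i\le l$ by
more than $1/l$. This is possible by Lemma~\ref{usc}, continuity, and
compactness. We take $\epsilon_1$ so small that such a change also
preserves smoothness and part (2) of the theorem. Enlarge $k_0$ so
that $k_0>l$ and all labels treated so far lie in sectors $|k|<k_0$.
Then choose $\nu\ge k_0$ so large that Proposition~\ref{create}(2) and
(3) apply and
\begin{enumerate}
\item[(i)] the values of the labels treated earlier, and of all labels
with $|k|,i\le l$, change by less than $2^{-l-2}\gamma$;
\item[(ii)] the values of all untreated labels still exceed
$\Lambda_{n+1}$;
\item[(iii)] the defining function changes by less than
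$2^{-l}\min(\epsilon_1,\dots,\epsilon_l)$ in $C^{l+2}$.
\end{enumerate}
To obtain (ii) for $|k|<k_0$, apply Proposition~\ref{create}(1) to the
untreated label with the smallest $i$ in each sector. For $|k|\ge k_0$
use part (3), which gives the lower bound
$\Lambda_n+2\gamma>\Lambda_{n+1}$. This is where the gap is needed.
Thus each round has finitely many steps, and the next can begin.

By (iii), for each point $\mathbf p$ of the cube $P=\prod_lJ_l$, the
defining functions converge in $C^\infty$. Their limits are
plurisubharmonic and define smooth bounded domains
$\Omega^\alpha(\mathbf p)$ satisfying part (2). By (i), the value of
each label converges uniformly to a continuous function on $P$. This
limit is $\lambda_{k,i}(\Omega^\alpha(\mathbf p))$: one inequality is
Lemma~\ref{usc}, and the other follows from (iii) and the choice of
$\epsilon_l$.

The values of each label stay bounded, so by (ii) every label is
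eventually treated. Only finitely many are treated in round $n$, and
their limiting values are at least $\Lambda_n-2\gamma$. Consequently
$\square$ has compact resolvent on $\Omega^\alpha(\mathbf p)$, and its
eigenvalues, with multiplicity, are the limiting values of the labels
$(\alpha,k,i)$.

Let $e_l(\mathbf p)$ be the limiting value of the copy made at step
$l$, minus the limiting value of its source. If this step belongs to
round $n$, then by (i) the source has its value in
$(\Lambda_n-\gamma/4,\ M_n+\gamma/4)$. The value of the copy is within
$3\gamma/4$ of the coordinate $p_l$. Hence $e_l<0$ when $p_l$ is the
left endpoint of $J_l$, and $e_l>0$ when it is the right endpoint. Map
$P$ to itself by sending each $p_l$ to the point of $J_l$ nearest to
$p_l-e_l(\mathbf p)$. This map is continuous in the product topology,
so by the Schauder--Tychonoff theorem it has a fixed point
$\mathbf p$. The sign conditions force $e_l(\mathbf p)=0$ for all $l$.

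The labels of $\Omega^\alpha(\mathbf p)$ are its own sources together
with exactly one copy of every other source, and each copy now has the
same value as its source. The spectrum of each
$\Omega^\alpha(\mathbf p)$ is therefore the list of the values of all
the sources. This list does not depend on $\alpha$, and it contains
the given sequence. This completes the proof of Theorem~\ref{main2}.
\qed

\end{document}
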